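\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\title{Links from prime Fano threefolds along arbitrary pairs of disjoint lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textbf{Step #1}}\\}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\begin{abstract}
We determine the link that starts from the blowup of a prime Fano threefold of genus $g\geq 6$ along any two disjoint lines. Fujita constructed this link when $g\geq 9$ and no line of the threefold meets both. We treat all the remaining cases, and we identify the pairs for which there is no link; these exist exactly in genus $8$ and $6$. We also establish the converse of Fujita's link in genus $9$, and of its counterpart in genus $7$.
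\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Preliminaries}

\section{Introduction}

All varieties are projective over $\mathbb{C}$. A smooth Fano threefold $X$ is \emph{prime} if $\Pic X=\Z K_X$, and its \emph{genus} $g$ is given by $(-K_X)^3=2g-2$. For $g\geq 5$ we regard $X$ as anti-canonically embedded in $\pr^{g+1}$. Let $Z_1,Z_2\subset X$ be disjoint lines. A \emph{transversal} is a line in $X$ meeting both, and the pair is \emph{totally disjoint} if it has no transversal. Let $\sigma\colon X_0\to X$ be the blowup along $Z_1\cup Z_2$, with exceptional divisors $F_1,F_2$, and put
\[
H:=\sigma^*(-K_X),\qquad F:=F_1+F_2.
\]
We write $U\subset\pr^2\times\pr^2$ for the smooth divisor of bidegree $(1,1)$.

The Sarkisov links centered at one line and at one conic are due to Iskovskikh \cite{Isk} and Takeuchi \cite{Tak}. Links centered at two lines appeared in genus $12$, in the presence of an involution exchanging the lines \cite{CS,DFK}. Fujita \cite[Theorem 1.1]{Fuj} then treated every totally disjoint pair with $g=12$, $10$ or $9$. In these cases $X_0$ is weak Fano, and after a flop the divisor $2H-3F$ defines, respectively, the blowup of a Fano threefold of type 2.21 along a bi-cubic curve, the blowup of $U$ along a genus $2$ curve of bidegree $(5,5)$, and a conic bundle over $\pr^1\times\pr^1$ with discriminant of bidegree $(3,3)$. He proved the converse for $g=12$ and $10$.

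In this article we remove the hypothesis of total disjointness, and we cover every genus for which $(-K_{X_0})^3=2g-10$ is positive. A quadric containing $X$ restricts on the span of $Z_1\cup Z_2$ to a form of bidegree $(1,1)$ on $Z_1\times Z_2$. The common zero scheme $\zeta\subset Z_1\times Z_2$ of these forms parametrizes the transversals. Let $n$ be its length. We call the pair $Z_1,Z_2$ \emph{special} if either
\begin{itemize}
\item $(g,n)=(8,0)$ and $|H-2F|\neq\emptyset$, or
\item $(g,n)=(6,1)$ and one of the five systems $|H-F-F_i|$, $|H-3F_i|$, $|2H-3F|$ ($i=1,2$) is non-empty.
\end{itemize}

\begin{thm}\label{thm:main}
Let $X$ be a prime Fano threefold of genus $g\geq 6$, and let $Z_1,Z_2\subset X$ be any two disjoint lines. Then $n\leq 1$ or $(g,n)=(6,2)$. The inverse flip of the transversals turns $X_0$ into a terminal weak Fano threefold $X'_0$, where $X'_0=X_0$ if $n=0$. The anti-canonical morphism $\alpha\colon X'_0\to\bar X_0$ is small if and only if the pair is not special.

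If the pair is special, then $H-tF$ is not movable for any $t>1$, so there is no link. Otherwise there is a link
\[
X\stackrel{\sigma}{\longleftarrow}X_0\stackrel{\chi}{\dashrightarrow}X_0^+\stackrel{\tau}{\longrightarrow}\Y,
\]
where $X_0^+$ is a terminal small $\Q$-factorial modification of $X_0$ and $\tau$ is the $K$-negative contraction defined by a semiample divisor $M$. If $n=0$, then $X_0^+$ is smooth and $\chi$ is the $(\sigma^*K_X)$-flop of $\alpha$. For $n=0$ and $g\geq 9$ this is Fujita's link. In the other cases, $M$ and $\tau$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|p{0.66\textwidth}}
$(g,n)$&$M$&$\tau\colon X_0^+\to\Y$\\ \hline
$(8,0)$&$3H-4F$&The blowup of a prime Fano threefold of genus $8$ along a totally disjoint pair of lines.\\
$(7,0)$&$4H-5F$&The blowup of $U$ along a smooth curve of genus $7$ and bidegree $(7,7)$.\\
$(6,0)$&$7H-8F$&Isomorphic to $\sigma$. The link is a birational involution of $X$.\\ \hline
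$(12,1)$&$H-2F$&A conic bundle over $\pr^2$ with smooth total space, whose discriminant is a smooth conic.\\
$(10,1)$&$2H-3F$&The contraction of a divisor onto a smooth rational curve. Here $\Y$ is a singular Gorenstein Fano threefold of degree $20$ and Picard rank $2$, with two birational contractions to $\pr^3$, each of which maps the curve onto a conic.\\
$(9,1)$&$2H-3F$&The contraction of a divisor onto a singular curve in $U$ of geometric genus $3$ and bidegree $(6,6)$.\\
$(8,1)$&$2H-3F$&A Mori conic bundle over $\pr^1\times\pr^1$ with discriminant of bidegree $(4,4)$.\\
$(7,1)$&$3H-4F$&The blowup of two $cA_1$ points of a Fano threefold of degree $17/2$ and Picard rank $1$, whose only other singular point is of type $\frac12(1,1,1)$.\\
$(6,1)$&$5H-6F$&The blowup of a prime Fano threefold of genus $6$ along two disjoint lines with $n=1$.\\ \hline
$(6,2)$&$4H-5F$&The contraction of two divisors of discrepancy $1/2$ to points of a Fano threefold of degree $4$ and Picard rank $1$.
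\end{tabular}
\end{center}
Whenever $\tau$ is birational, $\Y$ is $\Q$-factorial and terminal.
\end{thm}

Special pairs of both kinds exist (\S\ref{section:examples}), so the exception is necessary. The bound on $g$ is also sharp: for a totally disjoint pair in genus $5$, the divisor $-K_{X_0}$ is free but not big, and there is no link. We do not study pairs with transversals in genus at most $5$.

Our second result reverses the links with $(g,n)=(9,0)$ and $(7,0)$. The links with $(g,n)=(8,0)$ and $(6,0)$ have the same type at both ends. Together with \cite[Theorem 1.2]{Fuj}, this settles the converse for totally disjoint pairs in every genus.

\begin{thm}\label{thm:back}
Let $Y$ be a smooth threefold, and let $\tau\colon Y\to\Y$ be either
\begin{enumerate}
\item a conic bundle over $\pr^1\times\pr^1$ with discriminant of bidegree $(3,3)$, such that $\rho(Y)=3$ and $(-K_Y)^3=8$, or
\item the blowup of $U$ along a smooth irreducible curve of genus $7$ and bidegree $(7,7)$.
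\end{enumerate}
Then $\tau$ is the end of the link from a totally disjoint pair of lines in a prime Fano threefold $X$, of genus $9$ in case (1) and $7$ in case (2), if and only if $-K_Y$ is nef. In that case $(X,Z_1\cup Z_2)$ is unique up to isomorphism, and $\Aut(X;Z_1\cup Z_2)\cong\Aut(Y)$.
\end{thm}

Fujita's proof follows the elementary flops of $X_0$ one at a time. We instead resolve the base scheme of $|-K_{X_0}|$, obtain a smooth weak Fano threefold of Picard rank $3+n$, and work with the form $(-K\cdot D\cdot D')$ on its Picard group. The use of this flop-invariant form goes back to \cite{Isk,Tak}. The smallness of $\alpha$ for non-special pairs with $n=0$ and $g\geq 8$ is already in \cite[Proposition 4.8]{Fuj}, and Lemma \ref{lemma:base} extends an argument given there.

In \S\ref{section:weak} we collect facts on weak Fano threefolds. In \S\ref{section:lines} we construct $X'_0$ and decide when $\alpha$ is small. We construct the links in \S\ref{section:zero} and \S\ref{section:trans}, and we prove Theorem \ref{thm:back} in \S\ref{section:back}.

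\section{On divisors in weak Fano threefolds}\label{section:weak}

We use the terminology of \cite{KM}, and we abbreviate ``small $\Q$-factorial modification'' to SQM. Let $W$ be a smooth weak Fano threefold and put $A:=-K_W$. Then $W$ is a Mori dream space \cite{BCHM}. Its SQMs, which we call its \emph{models}, are smooth weak Fano threefolds connected by flops \cite[Proposition 2.8]{Fuj}. Every birational contraction $W\dashrightarrow Y$ to a $\Q$-factorial threefold is a morphism on some model, and $Y$ is again a Mori dream space \cite{HK,Oka}. A divisor and its transforms on SQMs are denoted by the same letter. Set
\[
\ip{D}{D'}:=A\cdot D\cdot D',\qquad q(D):=\ip DD,\qquad \deg D:=\ip AD.
\]
These numbers do not depend on the model. We have $\ip D{D'}\geq 0$ for effective divisors without common components, and hence whenever $D$ is movable and $D'$ is effective.

\begin{lemma}\label{lemma:K3}
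Assume that $|A|$ is free and that the form is non-degenerate. Let $D\subset W$ be a prime divisor.
\begin{enumerate}
\item If $\deg D>0$, then $q(D)\geq -2$ and $h^0(D)\leq h^0(D-A)+q(D)/2+2$.
\item If $\deg D=0$, then $-38\leq q(D)<0$, and $q(D)$ divides $2\ip D{D'}$ for every $D'\in\Pic W$.
\end{enumerate}
\end{lemma}

\begin{proof}
A general $S\in|A|$ is a smooth K3 surface, and $D\cap S$ is reduced. In case (1) this curve is irreducible by Bertini's theorem. Hence $q(D)\geq-2$ and $h^0(S,D|_S)=q(D)/2+2$, which gives (1).

In case (2), the system $|A|$ maps $D$ onto a curve, since otherwise $D$ would lie in the kernel of the form. Thus $D\cap S$ consists of $r\geq 1$ general fibers of a fibration on a resolution of $D$. They are numerically equivalent on $W$, and they are $A$-trivial $(-2)$-curves on $S$, so $r\leq 19$. If $f$ is one of them, then $\ip D{D'}=r(D'\cdot f)$. Finally, $D\cdot f\geq -2$ because $D\cap S$ is reduced, and $q(D)<0$ by the Hodge index theorem. So $q(D)\in\{-r,-2r\}$.
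\end{proof}

\begin{lemma}\label{lemma:mori}
Let $E\subset W$ be a prime divisor with $\deg E>0$ and $q(E)<0$. After passing to a model, $E$ is non-negative on all $A$-trivial curves. On any such model the following hold.
\begin{enumerate}
\item $E$ is the exceptional divisor of a $K$-negative extremal contraction, and $q(E)=-2$.
\item If $\deg E\in\{2,3\}$, then either this contraction is the blowup of a smooth weak Fano threefold along a smooth rational curve of anti-canonical degree $\deg E-2$, or $\deg E=2$ and it is the blowup of a $cA_1$ point. In the latter case $\ip ED$ is even for all $D\in\Pic W$.
\item If a prime divisor $E'$ is non-negative on all $A$-trivial curves and $\ip E{E'}=0$, then $E\cap E'=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Run the $E$-MMP over the anti-canonical model. It cannot contract $E$, since $\deg E>0$. So it consists of flops, and it gives the required model.

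As $q(E)<0$, the divisor $E$ is negative on some extremal ray, which must be $K$-negative. We apply Mori's classification \cite[Theorem 3.3]{Mor}. If $E$ is contracted to a curve $C$ of genus $p$, then $q(E)=2p-2$, so $p=0$ and $\deg E=-K\cdot C+2$. The target is weak Fano if $-K\cdot C\geq 0$. If $E$ is contracted to a point, then $q(E)=-2$ and $\deg E\in\{1,2,4\}$. In degree $2$ it is a quadric whose lines are numerically equivalent on $W$. This proves (1) and (2).

In (3), the effective divisor $E'|_E$ consists of $A$-trivial curves. If it were non-zero, it would have negative square by the Hodge index theorem, so $E'$ would be negative on one of these curves.
\end{proof}

\begin{corollary}\label{corollary:recognize}
Assume that $\rho(W)=3$. Let $G_1,G_2$ be prime divisors of degree $3$ with $\ip{G_i}{G_j}=-2\delta_{ij}$, both non-negative on all $A$-trivial curves. Then $A+G_1+G_2$ defines the blowup of a prime Fano threefold of degree $A^3+8$ along a totally disjoint pair of lines, with exceptional divisors $G_1,G_2$.
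\end{corollary}

\begin{proof}
By Lemma \ref{lemma:mori}, the two divisors are disjoint and can be blown down in turn to curves of anti-canonical degree $1$. The result has Picard rank $1$, hence is prime, and each step raises the degree by $4$. A transversal would give a $K_W$-positive curve.
\end{proof}

The following is Koll\'ar's construction of flops. We recall why it applies in any relative Picard rank.

\begin{lemma}[{\cite{Kol}, \cite[Theorem 6.14]{KM}}]\label{lemma:flop}
Let $Y$ be a $\Q$-factorial terminal weak Fano threefold whose anti-canonical morphism $\alpha\colon Y\to\bar Y$ is small, and assume that $Y$ is smooth along the contracted curves. Then there is an SQM $\alpha^+\colon Y^+\to\bar Y$, which is smooth along the contracted curves and isomorphic to $Y$ elsewhere, such that a Cartier divisor $D$ is $\alpha$-ample (resp.\ $\alpha$-nef, $\alpha$-free) if and only if $-D$ is $\alpha^+$-ample (resp.\ $\alpha^+$-nef, $\alpha^+$-free).
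\end{lemma}

\begin{proof}
At the image of a contracted curve, $\bar Y$ is an isolated hypersurface double point, hence a double cover of a smooth germ. The covering involution acts by $-1$ on the local class group. Take $D_0$ that is $\alpha$-ample, and put $Y^+:=\operatorname{Proj}_{\bar Y}\bigoplus_m\alpha_*\sO(-mD_0)$. Over the germ, the involution lifts to an isomorphism $Y\cong Y^+$ carrying $\sO(D)$ to $\sO(-D)$ for every $D$.
\end{proof}

We call $Y^+$ the \emph{opposite flop} of $Y$.

\section{Prime Fano threefolds and disjoint lines}\label{section:lines}

From now on $X$, $Z_1$, $Z_2$ are as in Theorem \ref{thm:main}. We put $d:=2g-10$ and $K:=K_{X_0}=F-H$.

\begin{thm}[{\cite{Isk}; see \cite[Theorems 4.2 and 4.3]{Fuj}}]\label{thm:isk}
We have $g\leq 12$ and $g\neq 11$, and $X$ is a scheme-theoretic intersection of quadrics. If $g\geq 7$, then the blowup of $X$ along $Z_1$ is weak Fano with small anti-canonical morphism, and $H-2F_1$ is free on its flop $X_1^+$. For $g=12,10,9$, this divisor is the pullback of $\sO(1)$ under a blowup $X_1^+\to\X$ along a smooth curve $\Gamma$. Here $\X$ is, respectively, the quintic del Pezzo threefold, the smooth quadric, or $\pr^3$, and the degree and genus of $\Gamma$ are $(5,0)$, $(7,2)$, $(7,3)$.
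\end{thm}

\begin{lemma}\label{lemma:base}
We have $n\leq 2$, and the base scheme $B$ of $|-K|$ is isomorphic to $\pr^1\times\zeta$. If $g\geq 7$, then $n\leq 1$. If moreover $n=1$, then $|H-2F_1|$ maps $Z_2$ to a point.
\end{lemma}

\begin{proof}
The scheme $\zeta$ is a linear section of the Segre quadric $Z_1\times Z_2$. It is finite, because $X$ contains no surface of degree at most $2$. Hence $n\leq 2$, and $\zeta$ embeds into each $Z_i$.

In the blowup of $\pr^{g+1}$ along $Z_1\cup Z_2$, the base scheme of $|H-F|$ is the strict transform of the span of the two lines. This is a $\pr^1$-bundle over $Z_1\times Z_2$. The threefold $X_0$ is cut out by the members of $|2H-F|$ that come from quadrics containing $X$. So $B$ is the preimage of $\zeta$ in this bundle.

The divisor $H-2F_1$ has degree $-1$ on the fibers of $B\to\zeta$, so all its sections vanish on $B$. The corresponding hyperplanes therefore contain a fixed subscheme of $Z_2$ of length $n$. For $g\geq 7$ they do not all contain $Z_2$, by Theorem \ref{thm:isk}. The last two assertions follow.
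\end{proof}

We resolve $B$ by a morphism $W\to X_0$. If $\zeta$ is reduced, we blow up $B$ and let $P_1,\dots,P_n$ be the exceptional divisors. If $\zeta$ is not reduced, then $B$ has local ideal $(x,y^2)$. In this case we blow up $B_{\rm red}$ and then the residual base curve. The latter is a section of the first exceptional divisor, and that divisor has degree $0$ on it, because the conormal bundle of $B_{\rm red}$ in $B$ is trivial. We let $P_1,P_2$ be the \emph{total} transforms of the two exceptional divisors, so that $R:=P_1-P_2$ and $P_2$ are prime.

In both cases put $P:=\sum_jP_j$. Then $A:=-K_W=H-F-P$ is free, and $h^0(A)=g-2$. The blowup formulas give the form on the basis $A,F_1,F_2,P_1,\dots,P_n$ of $\Pic W$:
\begin{equation}\label{equation:form}
\begin{gathered}
q(A)=d,\qquad \deg F_i=3-n,\qquad \deg P_j=1,\\
\ip{F_i}{F_k}=-2\delta_{ik},\qquad\ip{P_j}{P_k}=-2\delta_{jk},\qquad \ip{F_i}{P_j}=1.
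\end{gathered}
\end{equation}
In particular $W$ is a smooth weak Fano threefold, and $X_0$ is a Mori dream space. A class orthogonal to all the $P_j$ has the form
\begin{equation}\label{equation:D}
D=aA-b_1F_1-b_2F_2+\tfrac{a-s}{2}P,\qquad s:=b_1+b_2,\quad t:=b_1-b_2.
\end{equation}
If also $\deg D=0$, then
\begin{equation}\label{equation:zero}
(2d+n)a=(6-n)s,\qquad -q(D)=\left(3-\tfrac n2\right)as+\left(1-\tfrac n2\right)s^2+t^2.
\end{equation}
This shows that the form is non-degenerate, so Lemma \ref{lemma:K3} applies to $W$.

We call a sequence of divisors $(E_1,\dots,E_r)$ a \emph{chain} if $E_r$ and all $E_k-E_{k+1}$ are prime. For instance, $(P_1,P_2)$ is a chain if $\zeta$ is not reduced.

\begin{lemma}\label{lemma:discrepancy}
Let $\mu\colon W'\to Y$ be a birational morphism from a model of $W$ to a $\Q$-factorial threefold, and write $\mu^*(-K_Y)=A+N$ with $N$ exceptional.
\begin{enumerate}
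\item Let $D$ be an exceptional prime divisor such that $\mu(D)$ is a curve. Its coefficient in $N$ is an integer, and it is positive unless $\ip{A+N}D=0$. If $\zeta$ is not reduced and $\mu(R)$ is a point, then $D\neq P_2$.
\item Assume that $-K_Y$ is nef, and that the exceptional prime divisors are the components of divisors $E_1,\dots,E_m$ of degree $1$ with $\ip{E_j}{E_k}=-2\delta_{jk}$. Assume that these are partitioned into chains, each of length at most $2$ or of the form $(E,P_1,P_2)$. Then $N=\frac12\sum E_j$. In particular $Y$ is terminal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The negativity lemma gives $N\geq 0$. So $Y$ is canonical, hence Gorenstein at the generic point of $\mu(D)$, and the coefficient is an integer. Let $f$ be a component of a general fiber of $D\to\mu(D)$. If the coefficient is $0$, then $A\cdot f=-N\cdot f\leq 0$. Thus $A\cdot f=0$, and $D$ is orthogonal to every pullback from $Y$.

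In any case $f$ is an exceptional curve on the smooth preimage of a general hyperplane section of $Y$, so $A\cdot f\leq 1$. Since $A$ is nef, every curve in $D$ contracted by $\mu$ has $A$-degree at most $1$. On the other hand, $R\cap P_2\subset W$ is a reduced irreducible curve of $A$-degree $\ip R{P_2}=2$, and it survives on every model. This proves the last claim.

(2) Write $N=\sum c_jE_j$ and consider one chain $(E_1,\dots,E_r)$. Put $D_k:=E_k-E_{k+1}$ for $k<r$ and $D_r:=E_r$, and interpret $c_{r+1}$ as $\frac12$. Then $D_k$ has coefficient $c_1+\dots+c_k$ in $N$, and
\[
0\leq\ip{A+N}{D_k}=2(c_{k+1}-c_k).
\]
Suppose that one of these inequalities is strict, and take the first such $k$. Then $\mu(D_k)$ is a curve, so by (1) the number $kc_1$ is a positive integer less than $k/2$. Hence $k=3$ and $c_1=\frac13$. Now $D_2=R$ has coefficient $\frac23$ and is contracted to a point, while $D_3=P_2$ maps onto a curve. This contradicts (1).
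\end{proof}

\begin{proposition}\label{proposition:flip}
There is an SQM $X'_0$ of $X_0$, obtained by flipping the transversals, on which $-K$ is nef and big and both $H-F_i$ are free. Each $F_i$ is nef, and $F$ is ample, over the anti-canonical model $\bar X_0$.

Let $Y$ be any SQM of $X_0$ with $-K_Y$ nef, and let $\mu\colon W'\to Y$ be the contraction from a model of $W$. Then $Y$ is terminal, $\mu^*(-K_Y)=A+\frac12P$, and $\mu(P)$ is a finite set which meets no $K_Y$-trivial curve. If $n=1$, it is a point of type $\frac12(1,1,1)$.
\end{proposition}

\begin{proof}
The divisors $H-F_i$ are free on $X_0$. If $n=0$, take $X'_0=X_0$. Otherwise, a curve on which both are trivial has negative anti-canonical degree, so it is a component of $B$. Thus $2H-F$ defines a small elementary contraction of $B_{\rm red}$. Let $X'_0$ be its flip. The divisors $H-F_i$ remain free. The base locus of $|-K|$ lies in the flipped curves, on which $-K$ is positive, so $-K$ is nef. It is big since $A$ is. Finally $F_1=(H-F_2)+K$ is nef over $\bar X_0$, and so is $F_2$. As $K,F_1,F_2$ span the Picard group over $\Q$, the divisor $F$ is ample over $\bar X_0$.

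Lemma \ref{lemma:discrepancy}(2) gives the formula for $\mu^*(-K_Y)$ and terminality. Then Lemma \ref{lemma:discrepancy}(1) shows that $\mu(P)$ is finite. The strict transform of a curve through $\mu(P)$ has positive degree against $A+\frac12P$. For $n=1$ the type of the point follows from Mori's classification.
\end{proof}

For such $Y$, the pullback $\mu^*$ identifies $\Pic Y\otimes\Q$ with the orthogonal complement of the $P_j$, and $-K_Y\cdot D\cdot D'=\ip{\mu^*D}{\mu^*D'}$.

\begin{proposition}\label{proposition:small}
The morphism $\alpha\colon X'_0\to\bar X_0$ is small if and only if the pair is not special. If it is not small, then $H-tF$ is not movable for $t>1$.
\end{proposition}

\begin{proof}
Each system in the definition of a special pair has degree $0$ against $(-K_{X'_0})^2$, so its members are contracted by $\alpha$. A contracted divisor is covered by $K$-trivial curves on which $F$ is positive. This gives the last assertion.

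Conversely, let $D$ be a non-zero sum of prime divisors contracted by $\alpha$. By Proposition \ref{proposition:flip}, its transform on $W$ has degree $0$ and is orthogonal to the $P_j$. No non-zero multiple of $F_1-F_2$ is effective, so $a,s>0$ in \eqref{equation:zero}.

First take $D$ prime. If $n=0$ and $g\in\{7,9,10,12\}$, then $a\geq 3$ and $s\geq 4$. If $n=1$ and $g\geq 7$, then $a\geq 5$ and $s\geq 9$. If $n=2$, then $3a=2s$ and $a-s$ is even, so $a\geq 4$ and $s\geq 6$. In all these cases $-q(D)\geq 48$, contrary to Lemma \ref{lemma:K3}(2). Three cases remain.

If $(g,n)=(8,0)$, then $D=a(A-F)-u(F_1-F_2)$ with $u\in\Z$. We apply Lemma \ref{lemma:K3}(2) with $D'=F_1-F_2$ and $D'=F_1$. It shows that $10a^2+4u^2$ divides $8u$ and $10a+4u$. So $u=0$ and $a=1$, that is, $D\sim H-2F$.

If $(g,n)=(6,1)$, then $a=s$ and $q(D)=-4(b_1^2+b_1b_2+b_2^2)$. Taking $D'=F_i$, we find that $b_1^2+b_1b_2+b_2^2$ divides $2b_1+b_2$ and $b_1+2b_2$. Up to order, the solutions with $s>0$ are $(1,0)$, $(2,-1)$ and $(1,1)$. They give the five systems in the definition.

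If $(g,n)=(6,0)$, then $\bar X_0$ is a double cover of $\pr^3$ branched along a reduced sextic. A contracted prime divisor maps onto an irreducible curve $C$ in the singular locus of the sextic. Now let $D$ be the sum of all prime divisors over $C$. On a general $S\in|A|$ it cuts out the reduced exceptional divisors of $\deg C$ Du Val points, so $q(D)=-2\deg C$. By \eqref{equation:zero} we have $a\geq 3$ and $s\geq 2$, hence $\deg C\geq 11$. But $\deg C\leq 9$ if $C$ lies on two components of the sextic, and $\deg C\leq 10$ if one component is singular along $C$. This is a contradiction.
\end{proof}

From here to the end of \S\ref{section:trans}, the pair is not special. Let $X''_0$ be the opposite flop of $X'_0$, which exists by Proposition \ref{proposition:flip} and Lemma \ref{lemma:flop}. On $X''_0$, each $-F_i$ is nef over $\bar X_0$, and $-K-\varepsilon F$ is ample for small $\varepsilon>0$. Consequently, if a divisor $M$ from Theorem \ref{thm:main} is nef on $X''_0$, then it defines a $K$-negative contraction. We shall have $X_0^+=X''_0$, except for $(g,n)=(12,1)$ and $(6,1)$. For $n=0$, this is the $(\sigma^*K_X)$-flop.

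\begin{lemma}\label{lemma:nef}
Let $D$ be a movable $\Q$-divisor on $W$ of the form \eqref{equation:D} with $b_1,b_2\geq 0$. Then its image on $X''_0$ is nef.
\end{lemma}

\begin{proof}
The class $\bar A:=A+\frac12P$ is movable by Proposition \ref{proposition:flip}. For small $\varepsilon>0$ there is an SQM $Y$ of $X_0$ on which the images of both $D$ and $D+\varepsilon\bar A$ are nef. Let $\mu\colon W'\to Y$ be the contraction from a model, and let $D'$ be either of these two classes. Since $D'$ is movable, $\mu^*\mu_*D'=D'+N$ with $N\geq 0$ supported on $P$. Then $0\leq\ip{D'+N}N=q(N)$, so $N=0$.

It follows that $\mu^*(-K_Y)=\bar A$. By Lemma \ref{lemma:discrepancy}(1) the set $\mu(P)$ is finite, so $-K_Y$ is nef and $Y$ maps to $\bar X_0$. The image of $D$ is nef over $\bar X_0$ on both $Y$ and $X''_0$. By the negativity lemma, the two pullbacks to a common resolution agree.
\end{proof}

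Put $h_i:=A-F_i$. We use the same letter for its image $H-F-F_i$ on $X_0$. With $e:=g+n$ we have
\begin{equation}\label{equation:h}
q(h_i)=2e-18,\quad\ip{h_1}{h_2}=2e-16,\quad\ip{h_i}{P_j}=0,\quad\deg h_i=d-3+n.
\end{equation}

\begin{lemma}\label{lemma:h}
On $W$ the following hold.
\begin{enumerate}
\item If $e\geq 9$, then $|h_i|$ is movable and its general member is prime. In particular $h_i$ is nef on $X''_0$.
\item If $(g,n)=(8,0)$ or $(7,1)$, then $h_i$ is the class of a prime divisor.
\item If $(g,n)=(6,2)$, then $h_1,h_2$ are effective, and $h_1,h_2,P_1,P_2$ can be partitioned into chains as in Lemma \ref{lemma:discrepancy}(2).
\end{enumerate}
\end{lemma}

\begin{proof}
The system $|A|$ maps $F_i$ onto a surface of degree at most $3-n$, which spans at most a $\pr^{4-n}$. So $h^0(h_i)\geq e-7=q(h_i)/2+2$. Hyperplane sections of $X$ are prime. Hence a general member of $|h_i|$ is $D+N$, where $D$ is prime and
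\[
N=b_1F_1+b_2F_2+\textstyle\sum c_jP_j
\]
is fixed, effective and exceptional over $X$. Put $b:=b_1+b_2$. By \eqref{equation:form} we have $q(N)\leq 0$ and $\ip{h_i}N\geq 0$. If $N\neq 0$, then one of these is strict (the first if $b=0$, the second if $b>0$), so $q(D)<q(h_i)$. Since $h^0(D-A)=0$, Lemma \ref{lemma:K3}(1) shows that $N=0$ whenever $\deg D>0$.

If $e\geq 9$, then $D$ moves, so $\deg D>0$. This and Lemma \ref{lemma:nef} give (1). If $(g,n)=(8,0)$, then $\deg D>0$ by Proposition \ref{proposition:small}. In the other two cases, suppose that $\deg D=0$. Then $\deg N=3-n$ and $0\leq\ip D{P_j}=2c_j-b$.

For $(g,n)=(7,1)$ this forces $N=2P$. Then $q(D)=-10$ and $\ip DP=4$, contrary to Lemma \ref{lemma:K3}(2).

For $(g,n)=(6,2)$ it forces $N=P_j$ for some $j$. If $\zeta$ is not reduced, then $\ip DR\geq 0$ gives $j=1$. The same $j$ cannot occur for both values of $i$, because $\ip{h_1-P_j}{h_2-P_j}=-2$. This proves (3).
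\end{proof}

\part{Construction of links}

\section{Links from totally disjoint pairs}\label{section:zero}

In this section $n=0$, so $W=X_0$ and $A=-K$. For $D=aA-b_1F_1-b_2F_2$ we have
\begin{equation}\label{equation:n0}
\deg D=da-3s,\qquad q(D)=\frac{(\deg D)^2}{d}-\Bigl(1+\frac9d\Bigr)s^2-t^2,\qquad s\equiv t\pmod 2.
\end{equation}

\begin{lemma}\label{lemma:low}
If $d\in\{4,8\}$, then no prime divisor has degree $1$ or $2$, and $F_1,F_2$ are the only classes of degree $3$ with $q=-2$.
\end{lemma}

\begin{proof}
In degree $1$ both $s$ and $t$ are odd, and in degree $2$ the integer $s$ is even and non-zero. In both cases $q(D)<-2$, which is excluded by Lemma \ref{lemma:K3}(1). In degree $3$ both $s$ and $t$ are odd, so $q(D)=-2$ forces $s^2=t^2=1$. Since $d\nmid 6$, we get $s=-1$ and $a=0$.
\end{proof}

\subsection{The case $g=8$}
By Lemma \ref{lemma:h} and \eqref{equation:h}, the classes $h_1,h_2$ are those of prime divisors of degree $3$ with $\ip{h_i}{h_j}=-2\delta_{ij}$. On $X''_0$ they are nef over $\bar X_0$. So Corollary \ref{corollary:recognize} applies, with $M=A+h_1+h_2=3H-4F$.

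\subsection{The case $g=7$}
The proof has three steps.

\step{1}
The system $|A|$ maps $X_0$ onto a quartic or a quadric in $\pr^4$. A smooth quadric contains no surface of odd degree, whereas $\deg F_i=3$. A singular quadric is covered by planes, whose preimages contradict Lemma \ref{lemma:low}. So the image is a quartic, and it equals $\bar X_0$ by adjunction.

There is no effective divisor of degree $1$, so $|A-F_i|=\emptyset$. Hence the image $\bar F_i$ of $F_i$ is a non-degenerate cubic surface, that is, a rational normal scroll or cone. It is arithmetically Cohen--Macaulay, and its ideal $I_i$ is generated by the three maximal minors of a $2\times3$ matrix of linear forms. The fibers of the map $\pr^4\setminus\bar F_i\to\pr^2$ given by these minors are open subsets of linear spaces.

The divisor $F_1=(H-F_2)-A$ is $\alpha$-free, and so is $F_2$. By Lemma \ref{lemma:flop}, the three minors therefore generate the line bundle $l_i:=2A-F_i$ on $X''_0$. We obtain a morphism $\tau\colon X''_0\to\pr^2\times\pr^2$.

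\step{2}
As $\alpha$ is small, $\bar F_1\cap\bar F_2$ is finite. The two affine cones are Cohen--Macaulay and meet properly, so they are Tor-independent, and $I_1\cap I_2=I_1I_2$. For suitable bases $x_k$ and $y_k$ of the two nets of quadrics, the equation of $\bar X_0$ is thus $\sum_{k=1}^rx_ky_k=0$ with $r\leq 3$. If $r\leq 2$, then $\bar X_0$ contains $\{x_1=x_2=0\}$, which is the union of $\bar F_1$ and a plane. This contradicts Lemma \ref{lemma:low}. Hence $r=3$.

So $\tau$ maps into $U$, and away from $\bar F_1\cup\bar F_2$ the quartic is the full preimage of $U$ in $\pr^4$. On this open set the fibers over $U$ are open subsets of linear spaces. No rational curve of anti-canonical degree $1$ passes through a general point of $X_0$. It follows that $\tau\colon X''_0\to U$ is birational.

\step{3}
The morphism $\tau$ has relative Picard rank $1$ and both varieties are smooth, so it is the blowup of a point or of a smooth curve. Its relative canonical divisor is $E=2l_1+2l_2-A=7A-2F$. This class is primitive, so the center is a curve. From $q(E)=12$ and $\ip{l_i}E=7$ we see that the curve has genus $7$ and bidegree $(7,7)$. Finally $M=l_1+l_2=4H-5F$.

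\subsection{The case $g=6$}
We use the usual argument for double covers (cf.\ \cite[Lemma 3.2]{JP}). The involution of $\bar X_0\to\pr^3$ acts on $\operatorname{Cl}\bar X_0=\Pic X_0$ by $D\mapsto(\deg D)A-D$. It therefore lifts to an isomorphism $X_0\cong X''_0$ carrying $H$ to $M=8A-H=7H-8F$.

\section{Links from pairs with a transversal}\label{section:trans}

Suppose first that $g\geq 9$ and $n=1$. By Lemma \ref{lemma:base}, the transform of $Z_2$ on $X_1^+$ is the fiber over a point $p\in\Gamma$. The divisor obtained by blowing up this fiber is also the one obtained by blowing up $p\in\X$. Let $Y_1$ be the blowup of $\X$ at $p$ and then along the strict transform of $\Gamma$. Then $Y_1$ is an SQM of $X_0$, with exceptional divisors $F_2$ over $p$ and $S_1$ over $\Gamma$. On $Y_1$ the divisor $h_1=(H-2F_1)-F_2$ is free and defines the projection from $p$. Comparing canonical classes gives
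\[
S_1\sim H-3F_1-F_2,\qquad 2H-5F_1-F_2,\qquad 3H-7F_1-F_2
\]
for $g=12,10,9$, respectively. Exchanging the two lines, we define $Y_2$ and $S_2$.

\subsection{The case $g=12$}
For every point $p$ of the quintic del Pezzo threefold, the blowup $V'$ at $p$ flops to a $\pr^1$-bundle $V''\to\pr^2$, defined by the hyperplane sections singular at $p$ (\cite[Proposition 3.2.2]{TZ}, \cite[Theorem 3.7]{JP}). This system has class $M=H-2F$.

The transform of $\Gamma$ on $V'$ has anti-canonical degree $8$ and $M$-degree $3$. So it has a transform $\Gamma''\subset V''$, which is not a fiber, and $M\cdot\Gamma''\leq 3$ by the negativity lemma. Since $S_2\sim 2M-S_1$, the image of $S_2$ in $V''$ is a prime member of $|2M|$ containing $\Gamma''$. It is therefore the preimage of a smooth conic $\Delta$. The map $\Gamma''\to\Delta$ has degree at most $3/2$, so it is an isomorphism. The blowup $X_0^+$ of $V''$ along $\Gamma''$ is then a smooth SQM of $X_0$, and it is a conic bundle over $\pr^2$ with discriminant $\Delta$.

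\subsection{The cases $g=10$ and $g=9$}
Put $M:=h_1+h_2=2H-3F$. Each $h_i$ is nef on $X''_0$ by Lemma \ref{lemma:h}. It is free on $Y_i$, so it is also free on $X''_0$ by the negativity lemma.

\step{1}
We find a prime divisor $E\subset Y_1$ covered by curves $\ell$ with $M\cdot\ell=0$ and $K\cdot\ell=-1$.

For $g=10$, let $E$ be the transform of the tangent hyperplane section at $p$, and let $\ell$ be a general ruling. This section does not contain $\Gamma$, because $H-2F_1-S_1$ is not effective. So $E\sim H-2F=M+K$, and $\ell$ has the stated degrees. The system $|h_1|$ maps $E$ onto a smooth conic in $\pr^3$.

For $g=9$, let $E$ be the transform of the cone over $\Gamma$ with vertex $p$, let $\ell$ be a general ruling, and let $k$ be the degree of the projection of $\Gamma$ from $p$. Then $-K\cdot\ell=2-k$ and $h_2\cdot\ell=1-k$. Since $h_2$ is movable, $k=1$. So $|h_1|$ maps $E$ onto a plane sextic birational to $\Gamma$, and $E\sim 6h_1-S_1=2M+K$.

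\step{2}
In both cases $M$ is big, and $M+\varepsilon K$ is not movable. So $M$ defines a birational morphism $\tau\colon X''_0\to\Y$ which is not small. The contracted curves are trivial against both $h_i$, and $E\equiv_\tau K$ is negative on them. Thus $\tau$ is a Mori contraction of $E$, and $\Y$ is $\Q$-factorial and terminal of Picard rank $2$.

Since $\ell$ is the general fiber of $|h_1|$ on $E$, the image $\tau(E)$ is a curve mapping birationally onto the conic or the sextic. The same holds for $h_2$ by symmetry. The varieties $\Y$ and $\tau(E)$ cannot both be smooth, because $\tau$ would then be the ordinary blowup, whereas $X''_0$ is singular. On $X''_0$ we have $h_i^2\cdot E=0$ and $-K\cdot h_i^2=2g-16$.

\step{3}
For $g=10$, the divisor $-K_\Y=h_1+h_2$ is Cartier and ample, and each $h_i$ defines a birational morphism to $\pr^3$. From $h_i^3=1$ and $h_i^2\cdot M=4$ we get $h_1^2h_2=h_1h_2^2=3$, so $M^3=20$. The curve $\tau(E)$ is isomorphic to a smooth conic, and hence $\Y$ is singular.

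For $g=9$, we have $h_i^3=0$ and $h_1^2h_2=h_1h_2^2=1$. So the finite morphism $\Y\to\pr^2\times\pr^2$ is birational onto a prime divisor of bidegree $(1,1)$. Such a divisor is normal, and if it is singular then it is not $\Q$-factorial. Hence $\Y\cong U$, and $\tau(E)$ is singular.

\subsection{The case $g=8$}
By Lemma \ref{lemma:h}, each $h_i$ is semiample on $X''_0$ and has prime general member. We have $-K\cdot h_i^2=0$ and $-K$ is big, so $h_i$ is the class of a fiber of a morphism to $\pr^1$. Since $-K\cdot h_1\cdot h_2=2$, the product $\tau\colon X''_0\to\pr^1\times\pr^1$ is surjective, and its general fiber is a single rational curve. It is defined by $M=h_1+h_2$ and has relative Picard rank $1$, so it is a Mori conic bundle. A general $T\in|h_i|$ is a smooth conic bundle surface with $K_T^2=\deg h_i=4$, and so it has four singular fibers. Hence the discriminant has bidegree $(4,4)$.

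\subsection{The case $g=7$}
Let $\mu\colon W'\to X''_0$ be the contraction of $P$. By Lemma \ref{lemma:h} there are prime divisors $G_i\sim h_i$ on $W'$, of degree $2$, with $\ip{G_i}{G_j}=-2\delta_{ij}$. As $G_i$ is orthogonal to $P$, it is the pullback of its image, and so it is disjoint from $P$. Since $-F_i$ is nef over $\bar X_0$ on $X''_0$, it follows that $G_i$ is non-negative on all $A$-trivial curves.

By Lemma \ref{lemma:mori}, we have $G_1\cap G_2=\emptyset$, and $A+G_i$ is numerically trivial on $G_i$. The three independent classes $P$, $G_2$, $A+G_1$ vanish on all curves in $G_1$, so these curves are proportional. Thus $G_1$, and likewise $G_2$, is contracted to a $cA_1$ point.

On $X''_0$ the divisor $M=-K+G_1+G_2=3H-4F$ is therefore nef. Since $G_1+G_2$ is ample over $\bar X_0$, the divisor $M$ contracts only the curves in $G_1\cup G_2$. So $\tau$ is the composite of the two Mori contractions, $\rho(\Y)=1$, and
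\[
(-K_\Y)^3=q\bigl(A+\tfrac12P+G_1+G_2\bigr)=\tfrac{17}2.
\]

\subsection{The case $(g,n)=(6,1)$}
The proof has three steps.

\step{1}
The classes of degree $0$ on $W$ form the orthogonal sum of $\Lambda:=\Z h_1\oplus\Z h_2$ and $\Z v$, where $v:=A-2P$ has $q(v)=-10$ and $\ip v{F_i}=0$. Let $D$ be a prime divisor of degree $0$. By Lemma \ref{lemma:K3}(2) the reflection in $D$ is integral. It preserves $\Lambda$, which is spanned by the classes of degree $0$ with $q=-4$. Hence $D\in\Lambda$ or $D\in\Z v$, and the former is excluded because $\alpha$ is small.

The morphism $W\to\pr^3$ given by $|A|$ has degree $2$. Since $|h_i|=\emptyset$, it maps $F_i$ birationally onto a quadric. The pullback of this quadric is the sum of $F_i$, a prime divisor $G_i$ of degree $2$, and divisors of degree $0$. So $G_i\sim 2A-F_i-kv$ for some $k$, and $q(G_i)=-2-10k^2$ forces $k=0$. Thus
\[
G_i\sim 2A-F_i,\qquad\ip{G_i}{G_j}=-2\delta_{ij},\qquad\ip{G_i}P=1.
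\]

\step{2}
We contract $G_1$, $G_2$ and $P$ in turn by Lemma \ref{lemma:mori}, passing to a suitable model each time. Pullback by a birational morphism preserves the form.

As $\ip{G_1}P$ is odd, $G_1$ is blown down to a curve in a smooth weak Fano threefold. On any model of the latter, the image of $G_2$ pulls back to $G_2+mG_1$ for some $m$, so it has degree $2$ and $q=-2-2m^2$. Lemma \ref{lemma:mori} gives $m=0$. The pairing of this image with that of $P$ is again odd, so $G_2$ is also blown down to a curve in a smooth weak Fano threefold.

On any model of this threefold, the image of $P$ pulls back to $P+m_1G_1+m_2G_2$ with integers $m_i\geq 0$. It has degree $3$ and $q=-2-2\sum m_i(m_i-1)<0$. So it is blown down to a line $\hat L$ in a prime Fano threefold $\hat X$. The pullback of $-K_{\hat X}$ is
\[
\hat H=A+G_1+G_2+P+m_1G_1+m_2G_2.
\]
From $0\leq\ip{\hat H}{G_i}=1-2m_i$ we get $m_i=0$. Then $q(\hat H)=10$, so $\hat X$ has genus $6$.

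\step{3}
The divisor $G_i$ has discrepancy $1$ over $\hat X$, so it is obtained by blowing up the generic point of a curve $\hat Z_i$. Since $\ip{\hat H}{G_i}=\ip{G_i}P=1$, this curve is a line meeting $\hat L$. The three lines are distinct, and blowing them up in any order gives a model of $W$.

Suppose that $\hat Z_1$ meets $\hat Z_2$. The three lines are not coplanar, because $\hat X$ is an intersection of quadrics and contains no plane. So they pass through one point. If we blow up $\hat L$ first, the fiber over that point ends up with anti-canonical degree $-1$, which is impossible on a model of $W$.

Hence $\hat Z_1\cap\hat Z_2=\emptyset$. This pair has $n=1$, because $|A|$ is free. The blowup $X_0^+$ of $\hat X$ along it is an SQM of $X_0$, and the image of $\hat H$ on it is $M=5H-6F$.

\subsection{The case $(g,n)=(6,2)$}
Put $N_0:=h_1+h_2+P$. By Lemma \ref{lemma:h} and \eqref{equation:h}, this is an effective divisor with four components, and the form is negative definite on their span. So no non-zero movable $\Q$-divisor is supported on $N_0$, and the $N_0$-MMP contracts exactly these four components. The result $\Y$ is $\Q$-factorial of Picard rank $1$, and hence Fano.

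By Lemma \ref{lemma:discrepancy}, $\Y$ is terminal and $-K_\Y$ pulls back to $A+\frac12N_0$. The two components which are divisors on $X_0$ have discrepancy $\frac12$, so they are contracted to points. We have $(-K_\Y)^3=q(A+\frac12N_0)=4$. Finally, Lemma \ref{lemma:nef} applies to the movable class $2A+N_0=4A-F+P$. Its image $M=4H-5F$ is thus nef on $X''_0$ and defines a morphism onto $\Y$.

This completes the proof of Theorem \ref{thm:main}.\qed

\section{Links to the blowups in genus nine and seven}\label{section:back}

\begin{proof}[Proof of Theorem \ref{thm:back}]
Nefness is necessary by Theorem \ref{thm:main}. Assume that $A:=-K_Y$ is nef. Put $k:=1$ in case (1) and $k:=2$ in case (2), and let $l_1,l_2$ be the pullbacks of $\sO(1,0)$ and $\sO(0,1)$. Then $A,l_1,l_2$ is a basis of $\Pic Y$, and
\[
d:=A^3=8/k,\qquad\deg l_i=5,\qquad q(l_i)=2k-2,\qquad\ip{l_1}{l_2}=2k.
\]
Define classes $F_i:=kA-l_i$. Then $A,F_1,F_2$ is a basis satisfying \eqref{equation:form} with $n=0$.

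\step{1}
We show that $|A|$ is free. By \cite{Rei}, a general $S\in|A|$ is a K3 surface with Du Val singularities, and all sections of $A|_S$ lift to $Y$. Suppose that $A|_S$ is not free. On the minimal resolution it is then $mf+C$, where $f$ is a smooth elliptic curve, $C$ is a $(-2)$-curve and $m=d/2+1\geq 3$ \cite{SD}. Since $q(l_1+l_2)>0$, some $l_i$ has positive degree on $f$. This degree is at least $2$, because $l_i$ is free. We get $5=\deg l_i\geq 2m\geq 6$, a contradiction.

\step{2}
No non-zero multiple of $F_1-F_2=l_2-l_1$ is effective. So by \eqref{equation:zero}, a prime divisor of degree $0$ would have $q\leq-52$, contrary to Lemma \ref{lemma:K3}(2). Hence the anti-canonical morphism of $Y$ is small. The proof of Lemma \ref{lemma:low} applies to $Y$ as well.

For general $T\in|l_i|$ and $S\in|A|$, the curve $C=T\cap S$ is smooth and irreducible, of genus $k$ and $A$-degree $5$. Thus
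\[
h^0(T,kA)\leq 1+\sum_{j=1}^kh^0(C,jA)=\begin{cases}6&(k=1),\\14&(k=2).\end{cases}
\]
By Riemann--Roch and vanishing, $h^0(Y,kA)$ is $7$ for $k=1$ and $15$ for $k=2$. So $F_i$ is effective. It has degree $3$, and no prime divisor has smaller degree, so it is prime.

\step{3}
Let $X_0$ be the opposite flop of $Y$. Since $l_i$ is nef on $Y$, the divisor $F_i$ is non-negative on the $A$-trivial curves of $X_0$. By Corollary \ref{corollary:recognize}, $X_0$ is the blowup of a prime Fano threefold $X$ of degree $d+8$ along a totally disjoint pair of lines. In the link from this pair we have $X_0^+=Y$ and $M=2kA-F=l_1+l_2$, so the link ends with $\tau$.

The opposite flop is canonical, and by Lemma \ref{lemma:low} the set $\{F_1,F_2\}$ is intrinsic to $X_0$. This gives the uniqueness and the isomorphism of automorphism groups.
\end{proof}

\part{Examples}

\section{Special pairs}\label{section:examples}

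We write $p_{ij}$ for the Pl\"ucker coordinates. In both examples, smoothness away from the two lines follows from Bertini's theorem. Smoothness along the lines follows from a standard fact, applied to the twisted conormal bundles: on a curve, fewer than $r$ general sections of a globally generated bundle of rank $r$ are everywhere independent.

\begin{example}
In $\Gr(2,6)$ take the lines $Z_1=e_1\wedge\langle e_3,e_4\rangle$ and $Z_2=e_2\wedge\langle e_5,e_6\rangle$. Their span meets the Grassmannian scheme-theoretically in $Z_1\cup Z_2$. The hyperplane section $\{p_{34}=p_{56}\}$ contains both lines, and its only singular point is $e_1\wedge e_2$. Cutting it by four general hyperplanes through $Z_1\cup Z_2$, we get a prime Fano threefold $X$ of genus $8$, in which the pair has $n=0$. The section $p_{56}$ vanishes to order $2$ along $Z_1$, and $p_{34}$ vanishes to order $2$ along $Z_2$. These sections agree on $X$, so $|H-2F|\neq\emptyset$.
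\end{example}

\begin{example}
In $\Gr(2,5)$ take the lines $Z_1=e_1\wedge\langle e_2,e_3\rangle$ and $Z_2=e_2\wedge\langle e_4,e_5\rangle$. They lie on the fourfold
\[
p_{14}+p_{23}=p_{15}+p_{34}=0,
\]
which is smooth because every form in this pencil has rank $4$. A general quadric through $Z_1\cup Z_2$ cuts out a prime Fano threefold $X$ of genus $6$. On the span of the lines, the Pl\"ucker quadrics restrict to the pencil spanned by $p_{13}p_{24}$ and $p_{13}p_{25}$. With the additional general quadric, this gives $n=1$. The section $p_{45}$ vanishes on $Z_2$, and to order $2$ along $Z_1$. So $|H-F-F_1|\neq\emptyset$.
\end{example}

\begin{thebibliography}{BCHM}

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[CS]{CS} I. Cheltsov and C. Shramov, \emph{K\"ahler--Einstein Fano threefolds of degree $22$}, J. Algebraic Geom. \textbf{32} (2023).

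\bibitem[DFK]{DFK} A. Dubouloz, K. Fujita and T. Kishimoto, \emph{Another view on smooth prime Fano threefolds of degree $22$ with infinite automorphism groups}, arXiv:2512.08409.

\bibitem[Fuj]{Fuj} K. Fujita, \emph{Elementary links from prime Fano threefolds along two lines}, arXiv:2604.08097.

\bibitem[HK]{HK} Y. Hu and S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[Isk]{Isk} V. A. Iskovskikh, \emph{Double projection from a line on Fano threefolds of the first kind}, Mat. Sb. \textbf{180} (1989), 260--278.

\bibitem[JP]{JP} P. Jahnke and T. Peternell, \emph{Almost del Pezzo manifolds}, Adv. Geom. \textbf{8} (2008), 387--411; arXiv:math/0612516.

\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Flops}, Nagoya Math. J. \textbf{113} (1989), 15--36.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

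\bibitem[Mor]{Mor} S. Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. \textbf{116} (1982), 133--176.

\bibitem[Oka]{Oka} S. Okawa, \emph{On images of Mori dream spaces}, Math. Ann. \textbf{364} (2016), 1315--1342.

\bibitem[Rei]{Rei} M. Reid, \emph{Projective morphisms according to Kawamata}, Warwick preprint, 1983.

\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.

\bibitem[TZ]{TZ} H. Takagi and F. Zucconi, \emph{On blow-ups of the quintic del Pezzo $3$-fold and varieties of power sums of quartic hypersurfaces}, arXiv:0904.3586.

\bibitem[Tak]{Tak} K. Takeuchi, \emph{Some birational maps of Fano $3$-folds}, Compositio Math. \textbf{71} (1989), 265--283.

\end{thebibliography}

\end{document}
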